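\documentclass[fontsize=11pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{\LARGE Exact stability boundaries and infinitely many
attracting tori in time-delayed Duffing oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The delayed Duffing oscillator
$$\ddot x(t)+ax(t)+bx(t-T)+x^3(t)=0$$
has explicit periodic solutions $x_n$ of minimal period $2T/n$.
Put $\beta=(-1)^{n+1}bT^2$.
Fiedler, L\'opez Nieto, Rand, Sah, Schneider and de Wolff decided the
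stability of $x_n$ for $0\neq\beta<\frac32\pi^2$ and sufficiently large $n$.
We remove both restrictions and determine the unstable dimension of every
$x_n$, for all $a$, $b\ne0$ and $T>0$.
Linear stability holds precisely for $0<\beta<\beta_n(aT^2)$, with explicit
thresholds $\beta_n\to\frac32\pi^2$.
For large $n$ we prove the conjectured supercritical Neimark--Sacker
bifurcation at $\beta_n$.
We also show that infinitely many attracting two-tori coexist for
$\frac32\pi^2<|b|T^2<\beta^*$, where $\beta^*\approx33.2$ is the exact limit
of their stability as $n\to\infty$.
These tori are phase locked, and each carries a Lyapunov stable periodic
orbit of minimal period $2T$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec1}

Linear delayed feedback turns the hard spring Duffing oscillator into the
delay equation
\begin{equation}\label{dde}
\ddot x+ax+bx(t-T)+x^3=0,\qquad b\ne0,
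\end{equation}
with phase space $\mathcal X=C^0([-T,0],\mathbb R^2)$.
The substitution $x(t)\mapsto Tx(Tt)$ normalizes the delay.
We therefore take $T=1$; for general $T$, read $aT^2,bT^2$ in place of $a,b$.
For an integer $n\ge1$ we abbreviate
\begin{equation}\label{par}
\beta:=(-1)^{n+1}b,\qquad \alpha:=a-\beta .
\end{equation}
The ODE $\ddot x+\alpha x+x^3=0$ has an orbit of positive energy
$H=\frac12\dot x^2+\frac12\alpha x^2+\frac14x^4$ and minimal period $2/n$
if, and only if, $\alpha<n^2\pi^2$. That orbit is
\begin{equation}\label{xn}
x_n(t)=\sqrt{2m}\,\omega\cn(\omega t,m),\qquad
\omega=2nK(m),\qquad \alpha=(1-2m)\omega^2 .
\end{equation}
Here $0<m<1$ is the elliptic parameter. We write $K,E$ for the complete
elliptic integrals, and $K_*:=K(\frac12)$.
Since $x_n(t-1)=(-1)^nx_n(t)$, the function $x_n$ also solves \eqref{dde}.
In other words, the delay acts as a noninvasive control of Pyragas type
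\cite{Pyr}.
\emph{Our aim is to decide the stability of every $x_n$, and to describe the
attractors which take over when that stability is lost.}

We call a periodic orbit \emph{hyperbolic} if its trivial Floquet multiplier
is algebraically simple and is the only one on the unit circle.
The \emph{unstable dimension} $\ind$ is the number of multipliers outside the
unit circle, with algebraic multiplicity.
The orbit is \emph{linearly stable} if it is hyperbolic with $\ind=0$, and
\emph{linearly unstable} if $\ind>0$. See \cite{HVL} for Floquet theory.

An infinity of stable limit cycles was predicted by Wahi and Chatterjee
\cite{WC}, from formal averaging.
The best rigorous result known to us is due to Fiedler, L\'opez Nieto, Rand,
Sah, Schneider and de Wolff \cite[theorem 1.1]{F}; see also \cite{Sah}.
Under the two assumptions
\begin{equation}\label{old}
0\ne\beta<\tfrac32\pi^2,\qquad n\ge n_0,
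\end{equation}
with an unspecified $n_0$, they show that $x_n$ is linearly stable for
$\beta>0$, and has unstable dimension one for $\beta<0$.
Their simulations suggest that stability may extend down to $n=1$.
They also lead to the conjecture of a supercritical torus bifurcation near
$\beta=\frac32\pi^2$. Whether the flow on the torus is $1:n$ subharmonic or
quasiperiodic is left open in \cite[section 6]{F}.

Our first theorem dispenses with \eqref{old}. It involves the selfadjoint
Lam\'e eigenvalue problem
\begin{equation}\label{lame}
\ddot y+(\alpha+3x_n^2+\lambda)y=0,\qquad y(t+1)=(-1)^{n+1}y(t).
\end{equation}

\begin{thm}\label{thm1}
Let $n\ge1$, $a\in\mathbb R$ and $b\neq0$ be any values for which $x_n$
exists. Let $N$ count the eigenvalues $\lambda$ of \eqref{lame} strictly
between $0$ and $2\beta$, with multiplicity. Then
\begin{equation}\label{index}
\ind(x_n)=N\quad\text{for }\beta>0,\qquad
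\ind(x_n)=N+1\quad\text{for }\beta<0,
\end{equation}
and $x_n$ is hyperbolic if, and only if, $2\beta$ is not an eigenvalue.

Moreover there is a threshold $\beta_n(a)\ge0$ such that $x_n$ is
\begin{align}
\text{linearly stable}\quad&\Longleftrightarrow\quad
0<\beta<\beta_n(a),\label{stab}\\
\text{linearly unstable}\quad&\Longleftrightarrow\quad
\beta<0\ \text{ or }\ \beta>\beta_n(a).\label{unstab}
\end{align}
For $a\ge a_n:=(n^2+n+\frac12)\pi^2$ we may take $\beta_n(a)=0$.
For $a<a_n$ the threshold is the unique solution of $\Theta(2\beta)=\pi$,
$0<2\beta\le3(1-m)\omega^2$, with $\Theta$ given by the explicit
integral \eqref{Theta}.
\end{thm}

The next theorem locates the thresholds.

\begin{thm}\label{thm2}
\begin{enumerate}
\item[(i)] On $-\infty<a<a_n$, the function $\beta_n$ increases strictly
from $0$ to $(n+\frac12)\pi^2$. For $n=1$, its graph is the curve
$a=(10-14m)K(m)^2$, $\beta_1=6(1-m)K(m)^2$.
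\item[(ii)] All other graphs pass through one common point:
$\beta_n(\frac52\pi^2)=\frac32\pi^2$ for every $n\ge2$.
\item[(iii)] For $a\le0$ we have $\beta_1(a)<\beta_2(a)<\beta_3(a)<\ldots$
\item[(iv)] For fixed $a$ and $n\to\infty$,
\begin{equation}\label{betaexp}
\beta_n(a)=\tfrac32\pi^2+\frac{3\pi^3}{8K_*^4}
\big(a-\tfrac52\pi^2\big)\,n^{-2}+O(n^{-4}).
\end{equation}
If $j\ge1$ and $\beta$ are fixed as well, with
$\frac32(2j-1)^2\pi^2<\beta<\frac32(2j+1)^2\pi^2$, then $\ind(x_n)=2j$ for
all large $n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
Infinitely many of the $x_n$ are linearly stable if, and only if, either
$|b|<\frac32\pi^2$, or else $|b|=\frac32\pi^2$ and $a>\frac52\pi^2$.
For $a\ge\frac52\pi^2$, every $x_n$ with $0<\beta<\frac32\pi^2$ is linearly
stable. For $a\le\frac52\pi^2$ and $|b|\ge\frac32\pi^2$, no $x_n$ is linearly
stable.
\end{cor}

Indeed, by (i) and (ii), $\beta_n(a)-\frac32\pi^2$ has the sign of
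$a-\frac52\pi^2$ whenever $a<a_n$. The inequality $a<a_n$ is automatic if
$x_n$ exists and $\beta\le\frac32\pi^2$. The corollary now follows from
\eqref{stab} and \eqref{betaexp}.

Our last two theorems settle the torus conjecture, and the question of phase
locking, for large $n$.

\begin{thm}\label{thm3}
Fix $a$ and let $n$ be large enough. As $\beta$ increases through
$\beta_n(a)$, the orbit $x_n$ undergoes a nondegenerate supercritical
Neimark--Sacker bifurcation, with critical multipliers $e^{\pm2\pi i/n}$.
The bifurcating attracting tori contain periodic orbits of period $2$.
\end{thm}

\begin{thm}\label{thm4}
Let $\beta^*>6K_*^2>20$ be the absolute constant of proposition \ref{pend}.
Fix $a$ and $\beta>\frac32\pi^2$, $\beta\ne\beta^*$.
For all large $n$, equation \eqref{dde} with $b=(-1)^{n+1}\beta$ then has an
invariant two-torus $\mathcal T_n$ of class $C^1$, on which $x$ oscillates
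with amplitude $2K_*n+O(1)$, and such that the following holds.
\begin{enumerate}
\item[(i)] $\mathcal T_n$ is exponentially attracting for $\beta<\beta^*$,
and unstable for $\beta>\beta^*$.
\item[(ii)] Every solution on $\mathcal T_n$ converges to a periodic orbit
of minimal period $2$, with $2n$ zeros per period.
\item[(iii)] For $\beta<\beta^*$, at least one of these periodic orbits is
orbitally Lyapunov stable in $\mathcal X$.
\end{enumerate}
\end{thm}

Thus infinitely many stable periodic orbits still coexist for
$\frac32\pi^2<|b|T^2<\beta^*$, although only finitely many $x_n$ can be stable
there. The approximate value $\beta^*\approx33.2$ is not used in any proof.

Several of our tools have a history. That stability changes only at periodic
and antiperiodic eigenvalues of an ODE is familiar from the stability charts
of Hsu and Bhatt \cite{HB}, for constant coefficients, and of Insperger and
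St\'ep\'an \cite{IS}, for the delayed Mathieu equation.
The use of a reciprocal multiplier $\sigma$ as a complex ODE parameter follows
\cite{F}.
Symmetric periodic solutions of delay equations were obtained from Hamiltonian
ODEs by Kaplan and Yorke \cite{KY}. The variant which we need in section
\ref{sec5} is due to Nakata \cite{Nak}. For monotone scalar feedback,
L\'opez-Nieto \cite{LN} relates the stability of such solutions to the period
map. Our proof of phase locking adapts the classical variational reduction
near a manifold of periodic orbits; see for example \cite{Mos}.

The paper proceeds as follows.
Section \ref{sec2} counts unstable multipliers of delayed Hill equations.
Section \ref{sec3} studies the rotation number of the Lam\'e equation.
In section \ref{sec4} we derive a limiting phase equation for $n\to\infty$,
and section \ref{sec5} determines the stability of its symmetric oscillations.
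The four theorems are proved in section \ref{sec6}.
Section \ref{sec7} returns to the example simulated in \cite{F}.

\section{Floquet characteristic equation}\label{sec2}

In this section we consider linear equations
\begin{equation}\label{lin}
\ddot y+q_0(t)y+q_1(t)\big(y-\varsigma\,y(t-1)\big)=0,\qquad\varsigma=\pm1,
\end{equation}
with smooth real coefficients of period $1$.
For $\sigma\in\mathbb C$, let $W(\sigma)$ be the Wronski matrix, from time $0$
to time $1$, of the ODE
\begin{equation}\label{odesigma}
\ddot y+\big(q_0+(1-\sigma)q_1\big)y=0 .
\end{equation}
The nonzero eigenvalues of the compact time-one map of \eqref{lin} are the
numbers $\varsigma/\sigma$, where $\sigma$ is a zero of the entire function
\begin{equation}\label{chi}
\chi(\sigma):=\det\big(\mathrm{id}-\varsigma\sigma W(\sigma)\big)
=1+\sigma^2-\varsigma\sigma\tr W(\sigma).
\end{equation}
Algebraic multiplicities coincide with the orders of the zeros.
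See \cite[section 11.4]{KVL} or \cite[sections 2, 3]{dW}.
Instability therefore corresponds to zeros in the open unit disk.

\begin{prop}\label{circle}
Assume that $q_1$ is a nonzero constant, or that $q_0\equiv0$.
Then $\chi$ has no zeros on the unit circle other than $\pm1$.
\end{prop}

\begin{proof}
A zero provides a solution $y\ne0$ of \eqref{odesigma} with
$y(t+1)=\varsigma y(t)/\sigma$. Multiply by $\bar y$ and integrate.
For $|\sigma|=1$ the boundary terms cancel, so that
$$\int_0^1\big(|\dot y|^2-q_0|y|^2\big)\,dt=(1-\sigma)\int_0^1q_1|y|^2\,dt .$$
For nonreal $\sigma$ both integrals must vanish. In the first case this forces
$y=0$. In the second case $y$ is constant, and hence $\sigma=\varsigma$.
Either is a contradiction.
\end{proof}

Now let $q_1\equiv\beta$. Let $D(\lambda)$ be $\varsigma/2$ times the trace of
the Wronski matrix of $\ddot y+(q_0+\lambda)y=0$. Then
\begin{equation}\label{chiD}
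\chi(\sigma)=1+\sigma^2-2\sigma D\big(\beta(1-\sigma)\big).
\end{equation}
By the oscillation theorem for Hill's equation \cite[chapter 2]{MW}, the zeros
of $D+1$ are the eigenvalues for the boundary condition
$y(t+1)=-\varsigma y(t)$. Their order, one or two, is the multiplicity of the
eigenvalue, and $D''>0$ at double zeros.

\begin{prop}\label{count}
Assume $D(0)=1$, $D'(0)<0$ and $\beta\ne0$. Let $N$ count the zeros of $D+1$
strictly between $0$ and $2\beta$, with multiplicity. Then $\chi$ has $N$
zeros in the open unit disk if $\beta>0$, and $N+1$ if $\beta<0$.
The zero $\sigma=1$ is simple. The order of $\chi$ at $\sigma=-1$ equals the
order of $D+1$ at $2\beta$.
\end{prop}

\begin{proof}
We keep $q_0$ fixed and move $\beta$ away from zero. Observe
$$\chi(0)=1,\qquad \chi(1)=0,\qquad \chi'(1)=2\beta D'(0),\qquad
\chi(-1)=2\big(1+D(2\beta)\big).$$
At $\beta=0$ we have $\chi=(1-\sigma)^2$. For small $\beta\neq0$, the disk
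$|\sigma|<2$ therefore contains just one zero besides $1$. It is real and
close to $1$. The number of zeros in $(0,1)$ is odd if $\chi'(1)>0$, and even
if $\chi'(1)<0$. This proves the count for small $|\beta|$.

By proposition \ref{circle}, the count can only change at values $\beta_0$
with $D(2\beta_0)=-1$, and only through $\sigma=-1$.
With $\sigma=-e^{-z}$, the equation $\chi=0$ reads
\begin{equation}\label{cross}
\cosh z+D(\lambda)=0,\qquad \lambda=\beta(1+e^{-z}).
\end{equation}
If $D'(2\beta_0)\ne0$, then $z=0$ is a simple root at $\beta_0$. It continues
with $z'(\beta_0)=2/\beta_0$.
Otherwise we write $D+1=2h^2$, locally, with real analytic $h$ and
$h'=h'(2\beta_0)\neq0$. Then \eqref{cross} factors into
$\sinh(z/2)=\pm ih(\lambda)$. Each factor has a simple root $z=0$, which
continues with
$$z'(\beta_0)=\frac{2}{\beta_0\mp i/(2h')}\,.$$
In all cases $\operatorname{Re}z'(\beta_0)$ has the sign of $\beta_0$.
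Hence these one or two zeros enter the unit disk, from outside, as $|\beta|$
increases. This matches the change of $N$.
\end{proof}

\section{Lam\'e rotation number}\label{sec3}

In this section we specialize to the linearization of \eqref{dde} along $x_n$.
It has the form \eqref{lin}, with
\begin{equation}\label{duflin}
q_0=\alpha+3x_n^2=\omega^2\big(1+4m-6m\sn^2(\omega t,m)\big),\qquad
q_1=\beta,\qquad\varsigma=(-1)^n .
\end{equation}
We regard $\alpha$, rather than $a$, as the independent parameter.
Brackets $\langle\cdot\rangle$ denote averages over a period.

The Hill equation $\ddot y+(q_0+\lambda)y=0$ is the Lam\'e equation of degree
two. We recall its spectrum from \cite[chapter 7]{MW} and
\cite[chapter 23]{WW}. There are exactly three stability bands,
$[\lambda_0,\lambda_1]$, $[\lambda_2,\lambda_3]$ and $[\lambda_4,\infty)$,
separated by nonempty gaps. Here
\begin{equation}\label{edges}
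\lambda_1=-3m\omega^2,\qquad\lambda_2=0,\qquad\lambda_3=3(1-m)\omega^2
\end{equation}
have the eigenfunctions $\cn\dn$, $\sn\dn$ and $\sn\cn$, respectively.
The five edges are the zeros of
\begin{equation}\label{R}
R(\lambda):=\lambda(\lambda-\lambda_1)(\lambda_3-\lambda)
(3\omega^4+2\alpha\lambda-\lambda^2).
\end{equation}
The rotation number $k(\lambda)$, per unit time, is continuous, nondecreasing,
and constant on the gaps. On the middle band it grows from $n\pi$ to $2n\pi$.
With $\Theta:=k-n\pi$ we have $D=\cos\Theta$ on the bands.
Since $0$ is the upper edge of a nonempty gap, in which $D>1$, it is a simple
zero of $D-1$, and
\begin{equation}\label{D0}
D(0)=1,\qquad D'(0)<0 .
\end{equation}
The smallest positive eigenvalue $\Lambda_n(\alpha)$ of \eqref{lame} is
determined by
\begin{equation}\label{Lambda}
\Theta(\Lambda_n)=\pi,\qquad 0<\Lambda_n\le\lambda_3 .
\end{equation}
Equality $\Lambda_n=\lambda_3$ holds for $n=1$ only.

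The identity
$\sqrt{1-m}\,K=\int_0^{\pi/2}(1+\frac m{1-m}\cos^2v)^{-1/2}dv$ shows that
$\lambda_3$ has negative derivative with respect to $m$, and tends to $0$ for
$m\nearrow1$. Clearly $\lambda_1$ has negative derivative as well.
Hence $\alpha=\frac13(\lambda_1+\lambda_3)$ decreases from $n^2\pi^2$ to
$-\infty$, and
\begin{equation}\label{edgemon}
\partial_\alpha\lambda_1>0,\qquad\partial_\alpha\lambda_3>0 .
\end{equation}

\begin{prop}\label{rot}
On the middle band we have
\begin{equation}\label{Theta}
\Theta(\lambda)=\int_0^\lambda\frac{P(v)}{2\sqrt{R(v)}}\,dv,\qquad
P(\lambda):=6H+\tfrac32(\lambda-\alpha)\langle x_n^2\rangle
+3\alpha\lambda-\lambda^2,
\end{equation}
where $H=m(1-m)\omega^4$ and $\langle x_n^2\rangle=2\omega^2(E/K-1+m)$.
For $0<\lambda<\lambda_3$, moreover,
\begin{equation}\label{mon}
\partial_\lambda\Theta>0,\qquad\partial_\alpha\Theta<0,\qquad
\partial_\lambda\big(\Theta/\sqrt\lambda\big)>0 .
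\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The integral.}
Following Hermite's method \cite[chapter 23]{WW}, we put $x=x_n$ and
$$F(t,\lambda):=\tfrac92\dot x^2+\tfrac32\lambda(x^2+2\alpha)-\lambda^2 .$$
Substitution of $\ddot x=-\alpha x-x^3$ gives
$\dddot F+4(q_0+\lambda)\dot F+2\dot q_0F=0$. Therefore
\begin{equation}\label{first}
\tfrac12F\ddot F-\tfrac14\dot F^2+(q_0+\lambda)F^2=R(\lambda).
\end{equation}
The constant is found at $t=0$, where $F=\lambda(\lambda_3-\lambda)$,
$\dot F=0$ and $\ddot F=6m\omega^4(3\omega^2-\lambda)$.
For $0<\lambda<\lambda_3$ we have $R>0$. Then \eqref{first} excludes zeros of
$F$, so $F>0$, and
\begin{equation}\label{bloch}
y=\sqrt F\,\exp\Big(i\sqrt R\int_0^tF^{-1}\Big)
\end{equation}
solves the Lam\'e equation. It satisfies $y(t+1/n)=e^{ik/n}y(t)$ and
$\operatorname{Im}(\bar y\dot y)=\sqrt R$.
Let $\delta$ denote differentiation with respect to $\lambda$ or $\alpha$.
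Then
$$\tfrac d{dt}\big(\bar y\,\delta\dot y-\dot{\bar y}\,\delta y\big)
=-F\,\delta(q_0+\lambda).$$
Integration over $[0,1]$ gives
$2\sqrt R\,\delta k=\langle F\,\delta(q_0+\lambda)\rangle$, that is
\begin{equation}\label{var}
2\sqrt R\,\partial_\lambda\Theta=\langle F\rangle>0,\qquad
2\sqrt R\,\partial_\alpha\Theta=Q(\lambda):=\langle F\,\partial_\alpha q_0\rangle .
\end{equation}
From $\langle\dot x^2\rangle=\alpha\langle x^2\rangle+\langle x^4\rangle$ we
get $3\langle\dot x^2\rangle=4H-\alpha\langle x^2\rangle$.
Hence $\langle F\rangle=P$, which proves \eqref{Theta} and the first claim
in \eqref{mon}.

\emph{Step 2: Dependence on $\alpha$.}
At $\lambda_1,\lambda_2,\lambda_3$, the function $F/(9m\omega^4)$ equals
$-\cn^2\dn^2$, $\sn^2\dn^2$ and $m\sn^2\cn^2$, respectively.
These are multiples of the squared eigenfunctions.
Thus $P(\lambda_1)<0<P(\lambda_3)$, and first order perturbation of these
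simple eigenvalues gives
$Q(\lambda_j)=-P(\lambda_j)\,\partial_\alpha\lambda_j$.
By \eqref{edgemon},
$$Q(\lambda_1)>0,\qquad Q(0)=0,\qquad Q(\lambda_3)<0 .$$
But $Q$ is a polynomial of degree at most two. The affine function
$Q(\lambda)/\lambda$ is negative at $\lambda_1$ and $\lambda_3$, and hence in
between. This proves $\partial_\alpha\Theta<0$.

\emph{Step 3: The quotient.}
The rotation number is the real part of the boundary values of the
quasimomentum $\mathbf k$; see \cite{MO,JM}. The function $\mathbf k$ is
holomorphic in the upper half plane, continuous up to the real axis, and real
on the bands. It satisfies $\operatorname{Im}\mathbf k\ge0$,
$\cos(\mathbf k-n\pi)=D$, and $\mathbf k\sim\sqrt\lambda$ at infinity.
Therefore $g:=(\mathbf k-n\pi)/\sqrt\lambda$ is bounded, also near
$\lambda=0$. For $\lambda>0$ we have $\operatorname{Im}g\ge0$.
For $\lambda<0$ we have
$\operatorname{Im}g=(n\pi-k)/\sqrt{|\lambda|}\ge0$, with strict inequality
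below $\lambda_1$. By the Poisson formula, $\operatorname{Im}g>0$ in the upper
half plane. Since $g$ is real on $(0,\lambda_3)$, it has positive derivative
there.
\end{proof}

\begin{prop}\label{Lam}
The eigenvalue $\Lambda_n(\alpha)$ is continuous and increases strictly from
$0$ to $(2n+1)\pi^2$ on $-\infty<\alpha<n^2\pi^2$. Furthermore
\begin{align}
\Lambda_n(\pi^2)&=3\pi^2&&\text{for }n\ge2,\label{pivot}\\
\Lambda_n(\alpha)&<\Lambda_{n+1}(\alpha)&&\text{for }\alpha\le0.\label{order}
\end{align}
For $n\to\infty$, uniformly for bounded $\alpha$ and bounded $\lambda\ge0$,
\begin{equation}\label{Thetaexp}
\Theta(\lambda)=\sqrt{\lambda/3}\,\Big(1+\frac{\pi}{8K_*^4}
\big(\tfrac13\lambda-\alpha\big)\,n^{-2}+O(n^{-4})\Big).
\end{equation}
\end{prop}

\begin{proof}
Monotonicity follows from \eqref{Lambda} and \eqref{mon} if $n\ge2$, and from
\eqref{edgemon} if $n=1$. For $\alpha\to-\infty$ we have
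$\Lambda_n\le\lambda_3\to0$. For $\alpha\nearrow n^2\pi^2$ we have $x_n\to0$,
and the eigenvalues of \eqref{lame} tend to the numbers $(j^2-n^2)\pi^2$ with
$j-n$ odd.

For $\alpha>0$ and $\lambda=3\alpha<\lambda_3$, two differentiations show that
$$y=\big(\dot x_n+i\sqrt\alpha\,x_n\big)\,e^{i\sqrt\alpha\,t}$$
solves the Lam\'e equation. The argument of the first factor increases by
$n\pi$ in unit time. Hence $\Theta(3\alpha)=\sqrt\alpha$, and $\alpha=\pi^2$
gives \eqref{pivot}.

To prove \eqref{order} we display the dependence on $n$ and $\alpha$.
Scaling of time shows
$\Theta_n(\lambda,\alpha)=n\,\Theta_1(\lambda/n^2,\alpha/n^2)$.
Let $\alpha\le0$, $\lambda=\Lambda_n(\alpha)$ and $l=n+1$.
By \eqref{edgemon}, all arguments below lie in the middle band, and
\eqref{mon} yields
$$\Theta_l(\lambda,\alpha)\le l\,\Theta_1(\lambda/l^2,\alpha/n^2)
<n\,\Theta_1(\lambda/n^2,\alpha/n^2)=\pi .$$

For bounded $\alpha$, finally, $m=\frac12+O(n^{-2})$ and
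$4H=\omega^4-\alpha^2$. Therefore
$$R=108H^2\lambda\big(1+O(n^{-4})\big),\qquad
P=6H\Big(1+(\lambda-\alpha)\frac{\langle x_n^2\rangle}{4H}+O(n^{-4})\Big).$$
Legendre's relation $2E(\frac12)-K_*=\pi/(2K_*)$ gives
$\langle x_n^2\rangle/(4H)=\pi/(8K_*^4n^2)+O(n^{-4})$.
Insertion into \eqref{Theta} proves \eqref{Thetaexp}.
\end{proof}

\section{Scaling and averaging}\label{sec4}

In this section we pass to the limit $n\to\infty$ in the nonlinear equation,
for fixed $a$ and bounded $\beta$. We rewrite \eqref{dde} as
$$\ddot x+\alpha x+x^3=u,\qquad u:=-\beta\big(x-(-1)^nx(t-1)\big).$$
For large $\Omega$, let $X(\Omega,\Omega t)$ be the solution for $u=0$ which
has minimal period $2\pi/\Omega$ and a maximum at $t=0$.
Then $X(\Omega,\theta)$ is even in $\theta$, and changes sign under
$\theta\mapsto\theta+\pi$. By scaling, $X/\Omega$ is an analytic function of
$(\alpha\Omega^{-2},\theta)$. Its limit for $\Omega\to\infty$ is
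$$\xi(\theta)=\tfrac{2K_*}{\pi}\cn\big(\tfrac{2K_*}\pi\theta,\tfrac12\big).$$
We use the coordinates $(x,\dot x)=(X,\Omega X_\theta)$.
The action conjugate to $\theta$ is
$I(\Omega)=\Omega\langle X_\theta^2\rangle$, with derivative
$I'=3\langle\xi'^2\rangle\Omega^2+O(1)$.
Hamilton's equations for $H-xu$ read
$$\dot\theta=\Omega-X_\Omega u/I',\qquad\dot\Omega=X_\theta u/I' .$$
We substitute
\begin{equation}\label{rotframe}
\theta=n\pi t+\phi,\qquad\Omega=n\pi+w,\qquad\psi:=\phi-\phi(t-1).
\end{equation}
Then $(-1)^nx(t-1)=X(n\pi+w(t-1),\theta-\psi)$, and we obtain
\begin{equation}\label{full}
\dot\phi=w+\tfrac1n\rho_1,\qquad
\dot w=-\beta\,g(\theta,\psi)+\tfrac1n\rho_2,\qquad
g:=\frac{\xi'(\theta)\big(\xi(\theta)-\xi(\theta-\psi)\big)}
{3\langle\xi'^2\rangle}\,.
\end{equation}
The remainders $\rho_1,\rho_2$ are smooth functions of
$(\theta,\psi,w,w(t-1),\beta,1/n)$, up to $1/n=0$, and are $2\pi$-periodic in
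$\theta$ and $\psi$.

The Fourier series of $\xi$ is a multiple of
$\sum_{j\text{ odd}}\operatorname{sech}(j\pi/2)\cos j\theta$; see
\cite[chapter 22]{WW}. The average of $g$ over $\theta$ is therefore
\begin{equation}\label{G}
G(\psi)=\sum_{j=1,3,\ldots}g_j\sin j\psi,\qquad
g_j=\frac{j\operatorname{sech}^2(j\pi/2)}
{3\sum_{l=1,3,\ldots}l^2\operatorname{sech}^2(l\pi/2)}\,.
\end{equation}
For later use we note
\begin{equation}\label{Gprime}
G'(\psi)=\frac{\langle\xi'(\cdot)\,\xi'(\cdot-\psi)\rangle}
{3\langle\xi'^2\rangle}\,,\qquad G'(0)=\tfrac13,\qquad G'''(0)<0 .
\end{equation}
The \emph{averaged phase equation} is
\begin{equation}\label{avg}
\dot\phi=w,\qquad\dot w=-\beta\,G\big(\phi-\phi(t-1)\big).
\end{equation}
To compare the two equations, we take initial histories $(\phi,w)$ in
$$Y:=C^1([-1,0])\times C^0([-1,0]).$$
The derivative in the first factor prevents bounded sets of histories from
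resonating with the fast angle $\theta$.

\begin{prop}\label{averaging}
Let the history and $\beta$ range over a bounded subset of $Y\times\mathbb R$.
For large $n$, the solution of \eqref{full} then exists on $[0,4]$.
As an element of $C^1([0,4])\times C^0([0,4])$, it differs from the solution
of \eqref{avg} by $O(1/n)$, uniformly. The same holds for the derivatives of
any fixed order with respect to the history and $\beta$.
\end{prop}

\begin{proof}
By the method of steps it suffices to treat $0\le t\le1$.
Let $\Gamma(\theta,\psi):=\int_0^\theta(g(v,\psi)-G(\psi))\,dv$. This function
is periodic in both variables. Put
$\tilde w:=w+\frac\beta{n\pi}\Gamma(\theta,\psi)$. Then
$$\dot\phi=\tilde w+\tfrac1n\big(\rho_1-\tfrac\beta\pi\Gamma\big),\qquad
\dot{\tilde w}=-\beta G(\psi)+\tfrac1n\big(\rho_2
+\tfrac\beta\pi(\Gamma_\theta\dot\phi+\Gamma_\psi\dot\psi)\big).$$
Insert the first equation into the second. The result is an ODE for
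$(\phi,\tilde w)$. The history enters its right hand side only through
$\phi(t-1)$, $\dot\phi(t-1)$ and $w(t-1)$, which are bounded linear
functionals on $Y$. On bounded sets, and uniformly in $t$, the right hand side
and the initial value differ from those of \eqref{avg} by $O(1/n)$. So do all
their derivatives with respect to the variables other than $t$.
Solutions of \eqref{avg} stay bounded on $[0,1]$, because $G$ is bounded.
Gronwall's inequality, for the ODE and for its variational equations, now
gives the estimates for $(\phi,\tilde w)$ in $C^0$.
The estimates for $w$ and $\dot\phi$ follow from the definition of $\tilde w$
and from the first equation.
\end{proof}

For $1\le t\le4$, let $\Phi_n^t$ and $\Phi_\infty^t$ map a history in $Y$ to
the solution segment $(\phi,w)(t+\cdot)\in Y$ of \eqref{full} and \eqref{avg},
respectively. Let $\mathcal R_c$ add the constant $c$ to $\phi$.
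By \eqref{rotframe}, the semiflow of \eqref{dde} is represented on the
cylinder $\mathcal Y:=Y/\mathcal R_{2\pi\mathbb Z}$ by
\begin{equation}\label{semi}
S_n^t=\mathcal R_{n\pi t}\,\Phi_n^t;\qquad\text{in particular}\quad
S_n^2=\Phi_n^2 .
\end{equation}

\section{The averaged phase equation}\label{sec5}

In this section we construct symmetric periodic solutions of \eqref{avg}, as
in \cite{Nak}, and we determine their stability.
Suppose $\psi_*$ solves the pendulum problem
\begin{equation}\label{pendulum}
\ddot\psi+2\beta G(\psi)=0,\qquad\psi(0)=r\in(0,\pi),\qquad\dot\psi(0)=0,
\end{equation}
with minimal period $2$. Then $\psi_*(t-1)=-\psi_*(t)$, and
$\phi_*:=\frac12\psi_*$ solves \eqref{avg}. The linearization along $\phi_*$ is
\begin{equation}\label{linavg}
\ddot y+q(t)\big(y-y(t-1)\big)=0,\qquad q:=\beta\,G'(\psi_*).
\end{equation}
This has the form \eqref{lin} with $q_0=0$ and $\varsigma=1$, because $q$ has
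period $1$. It has the solutions $1$ and $\dot\phi_*$.
The latter also solves $\ddot y+2qy=0$. We put
\begin{equation}\label{B}
B_1:=\int_0^1q\,dt,\qquad
B_2:=\int_0^1q\,\dot\phi_*^2\,dt=\tfrac12\int_0^1\ddot\phi_*^2\,dt>0 .
\end{equation}
With $V(\psi):=\int_0^\psi G$ we further define
$$L(r):=\int_0^r\frac{d\psi}{\sqrt{V(r)-V(\psi)}}\,,\qquad
J(r):=\int_0^r\frac{G'(\psi)\,d\psi}{\sqrt{V(r)-V(\psi)}}\,.$$

\begin{prop}\label{pend}
For each $\beta>\frac32\pi^2$ there is a unique such solution $\psi_*$.
It depends continuously on $\beta$ and tends to zero for
$\beta\searrow\frac32\pi^2$.
The function $J$ has exactly one zero $r^*$ in $(0,\pi)$. The constant
\begin{equation}\label{betastar}
\beta^*:=L(r^*)^2
\end{equation}
exceeds $6K_*^2$, and $B_1$ has the sign of $\beta^*-\beta$.
\end{prop}

\begin{proof}
From $g_j/g_1\le26\,je^{-j\pi}$ we get $\sum_{j\ge3}j^3g_j<\frac15g_1$.
Since $|\sin j\psi|\le j\sin\psi$ on $(0,\pi)$, this implies
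\begin{equation}\label{concave}
G''<0,\qquad 0<G\le\tfrac13\sin\psi\qquad\text{on }(0,\pi).
\end{equation}
Also $G(\pi-\psi)=G(\psi)$, so $G'$ changes sign at $\pi/2$.

The half-period of \eqref{pendulum} is $L(r)/\sqrt\beta$. We write
$$L(r)=\int_0^1\Big(\int_\eta^1\frac{G(rv)}r\,dv\Big)^{-1/2}d\eta .$$
Strict concavity gives $\partial_r(G(rv)/r)<0$, and hence $L'>0$.
Moreover $L(0+)^2=\frac32\pi^2$, and $L\to\infty$ at the saddle $r=\pi$.
The equation $L(r)^2=\beta$ therefore determines $\psi_*$.

Next note $B_1=\sqrt\beta\,J(r)$. Clearly $J>0$ for $r\le\pi/2$.
For $r>\pi/2$ we split the integral as
$$J(r)=\int_0^{\pi/2}\frac{G'(\psi)\,d\psi}{\sqrt{V(r)-V(\psi)}}
-\int_0^{V(r)-V(\pi/2)}h\big(V(r)-v\big)\,\frac{dv}{\sqrt v}\,,$$
where $h(V(\psi)):=|G'(\psi)|/G(\psi)$ for $\pi/2\le\psi<\pi$.
The first integral decreases with $r$. The second increases, because $h$ is
nonnegative and increasing, by \eqref{concave}. It diverges for
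$r\nearrow\pi$, as $L$ does, because $G'(\pi)\ne0$.
Hence $J$ has a unique zero $r^*>\pi/2$, and changes sign there.
Finally \eqref{concave} gives
$L(\pi/2)\ge\sqrt3\int_0^{\pi/2}(\cos\psi)^{-1/2}d\psi=\sqrt6\,K_*$.
\end{proof}

\begin{prop}\label{avgstab}
Let $\beta>\frac32\pi^2$, $\beta\ne\beta^*$. Then the time-one map of
\eqref{linavg} has algebraically simple eigenvalues $\pm1$, and no others on
the unit circle. It has an eigenvalue outside the unit circle if, and only if,
$\beta>\beta^*$.
\end{prop}

\begin{proof}
Let $y_1,y_2$ be the fundamental solutions of $\ddot y+\lambda qy=0$,
normalized at $t=0$. Let $W$ be their Wronski matrix at time $1$, and
$\Delta(\lambda)$ its trace. Then
$\chi(\sigma)=1+\sigma^2-\sigma\Delta(1-\sigma)$. By variation of constants,
$$\partial_\lambda W=W\int_0^1q
\begin{pmatrix}y_1y_2&y_2^2\\-y_1^2&-y_1y_2\end{pmatrix}dt .$$
At $\lambda=0$ we have $y_1=1$ and $y_2=t$. Hence $\chi(1)=0$ and
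\begin{equation}\label{plus}
\chi'(1)=\Delta'(0)=-B_1 .
\end{equation}
At $\lambda=2$ we have $y_2=\dot\phi_*/\ddot\phi_*(0)$, and $y_1$ is the
$r$-derivative of the solution of \eqref{pendulum} at fixed $\beta$.
Differentiate the identities $\psi=-r$, $\dot\psi=0$, which hold at time
$L(r)/\sqrt\beta$. This gives
$$W=\begin{pmatrix}-1&0\\-\gamma&-1\end{pmatrix},\qquad
\gamma=2\sqrt\beta\,G(r)L'(r)>0 .$$
Hence $\chi(-1)=0$ and, by \eqref{B},
\begin{equation}\label{minus}
\chi'(-1)=-\Delta'(2)=\gamma\int_0^1q\,y_2^2\,dt>0 .
\end{equation}
Together with proposition \ref{circle}, this proves the first claim.
It also shows that the number of zeros in the open unit disk is constant on
$\frac32\pi^2<\beta<\beta^*$.

For $\beta\searrow\frac32\pi^2$ we have $q\to\pi^2/2$.
Propositions \ref{circle} and \ref{count}, with $D=\cos\sqrt\lambda$, describe
the limiting function $\chi$. Its only zeros in the closed unit disk are a
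simple zero at $1$ and a double zero at $-1$.
For $\beta$ slightly above $\frac32\pi^2$, the only candidate for a zero in
the open disk is therefore one simple real zero near $-1$.
But \eqref{minus} and $\chi(0)=1$ force an even number of zeros in $(-1,0)$.
Hence the open disk is free of zeros, for all $\beta<\beta^*$.

For $\beta>\beta^*$, in contrast, \eqref{plus} gives $\chi'(1)>0$.
Therefore $\chi$ has a zero in $(0,1)$.
\end{proof}

\section{Proof of main results}\label{sec6}

The linear theorems only require sections \ref{sec2} and \ref{sec3}.

\begin{proof}[Proof of theorem \ref{thm1}]
The square of the linearized time-one map is the $n$-th power of the monodromy
operator over the minimal period $2/n$. The two operators therefore have the
same number of eigenvalues outside, and on, the unit circle.
By \eqref{duflin} and \eqref{D0}, propositions \ref{circle} and \ref{count}
apply. They give \eqref{index} and the criterion for hyperbolicity.

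In particular, $x_n$ is linearly stable precisely for
$0<2\beta<\Lambda_n(\alpha)$. It is linearly unstable precisely for $\beta<0$
and for $2\beta>\Lambda_n(\alpha)$.
By proposition \ref{Lam}, the map
$\alpha\mapsto\alpha+\frac12\Lambda_n(\alpha)$ is an increasing homeomorphism
from $(-\infty,n^2\pi^2)$ onto $(-\infty,a_n)$. Recall $a=\alpha+\beta$.
For $a\ge a_n$ we thus always have $2\beta>\Lambda_n(\alpha)$.
For $a<a_n$ we define $\alpha_n$ and $\beta_n$ by
\begin{equation}\label{defbeta}
a=\alpha_n+\tfrac12\Lambda_n(\alpha_n),\qquad
\beta_n(a):=a-\alpha_n=\tfrac12\Lambda_n(\alpha_n).
\end{equation}
Then $2\beta-\Lambda_n(\alpha)$ has the sign of
$\alpha_n-\alpha=\beta-\beta_n(a)$.
This proves \eqref{stab} and \eqref{unstab}. The equation for the threshold is
\eqref{Lambda}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
Claim (i) follows from \eqref{defbeta}, proposition \ref{Lam}, and
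$\Lambda_1=12(1-m)K^2$. Claim (ii) is \eqref{pivot}.
For $a\le0$ we have $\alpha_n<0$. Then \eqref{order} gives
$a<\alpha_n+\frac12\Lambda_{n+1}(\alpha_n)$, so $\alpha_{n+1}<\alpha_n$.
This is (iii). From \eqref{Thetaexp} we obtain
$$\Lambda_n(\alpha)=3\pi^2+\frac{3\pi^3}{4K_*^4}(\alpha-\pi^2)\,n^{-2}
+O(n^{-4}),$$
locally uniformly in $\alpha$. Hence $\alpha_n=a-\frac32\pi^2+O(n^{-2})$, and
\eqref{betaexp} follows.
Finally $\Theta(2\beta)\to\sqrt{2\beta/3}$ for fixed $\beta>0$.
Inside the middle band, each passage of $\Theta$ through an odd multiple of
$\pi$ is a double zero of $D+1=\cos\Theta+1$. This gives $N=2j$.
\end{proof}

For the next proof we recall the Neimark--Sacker theorem; see \cite{Ioo}.
Consider a $C^7$ family of Banach space maps, with parameter $\mu$, near a
fixed point. At $\mu=0$, assume a pair of simple eigenvalues on the unit
circle which are not roots of unity of order at most four. Assume the
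remaining spectrum lies in a disk of radius less than one.
On a center manifold, with a suitable complex coordinate $\zeta$, the map then
multiplies $|\zeta|$ by
\begin{equation}\label{nf}
1+\gamma\mu+\ell\,|\zeta|^2+o\big(|\mu|+|\zeta|^2\big).
\end{equation}
The nondegenerate supercritical case is $\gamma>0>\ell$. For small $\mu>0$,
it produces a unique small invariant circle. That circle is attracting and
contains all nearby periodic points other than the fixed point.

\begin{proof}[Proof of theorem \ref{thm3}]
We proceed in three steps. The sign of $\ell$ will be read off from an exact
branch of periodic solutions.

\emph{Step 1: Multipliers.}
We use the $(4n+1)$-st return map to a section transverse to $x_n$.
Its return time exceeds eight delays, so it is $C^7$ in the history and in
$\mu:=\beta-\beta_n$.
At $\mu=0$, proposition \ref{count} provides exactly two nontrivial
multipliers on the unit circle, and none outside. They belong to \eqref{bloch}
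and its complex conjugate, with $k=(n+1)\pi$. Over the period $2/n$, and over
$4n+1$ such periods, they equal $e^{\pm2\pi i/n}$.
This excludes the forbidden resonances for $n\ge5$.
Nearby, \eqref{cross} becomes $z=\pm i(\Theta-\pi)$, where $\Theta$ is
evaluated at $\lambda=\beta(1+e^{-z})$ and $\alpha=a-\beta$. Hence
$$z'(\beta_n)=\frac{2\partial_\lambda\Theta-\partial_\alpha\Theta}
{\beta_n\partial_\lambda\Theta\mp i}\,.$$
The real part is positive, by \eqref{mon}. Thus $\gamma>0$ in \eqref{nf}.

\emph{Step 2: A branch of period $2$.}
Consider the ODE system
\begin{equation}\label{pair}
\ddot x+ax+b\tilde x+x^3=0,\qquad
\ddot{\tilde x}+a\tilde x+bx+\tilde x^3=0 .
\end{equation}
Let $(\phi_1,w_1)$ and $(\phi_2,w_2)$ be the coordinates \eqref{rotframe} of
$x$ and of $(-1)^n\tilde x$. Each pair satisfies \eqref{full}, with the other
pair in place of its delayed values. We start from $\phi_1=\phi_2=0$ and
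$w_{1,2}=\bar w\pm\eta$ at $t=0$, and define
$$\Psi_n(\bar w,\beta,\eta):=
\Big(\phi_1+\phi_2,\ \frac{w_1-w_2}{2\eta}\Big)\Big|_{t=1/2}.$$
By the exchange symmetry of the pairs, $\Psi_n$ is smooth and even in $\eta$.
The initial condition makes $x$ and $\tilde x$ even in $t$.
If $\Psi_n=0$, then $x=\tilde x$ and $\dot x=-\dot{\tilde x}$ at $t=\frac12$.
Uniqueness for \eqref{pair} then gives $\tilde x(t)=x(1-t)=x(t-1)$, and
likewise $x(t)=\tilde x(t-1)$. So $x$ is a solution of \eqref{dde} with
period $2$.

The proof of proposition \ref{averaging} applies to the two coupled pairs.
It shows that $\Psi_n$ converges, locally with all derivatives, to
$$\Psi_\infty=\big(\bar w,\ \dot\psi(\tfrac12)/(2\eta)\big),
\qquad\text{where}\quad\ddot\psi+2\beta G(\psi)=0,\quad
\psi(0)=0,\quad\dot\psi(0)=2\eta .$$
The second component equals $\cos\sqrt{\beta/6}+C(\beta)\eta^2+O(\eta^4)$.
At $\beta=\frac32\pi^2$, variation of constants gives
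$$C=-\frac{2G'''(0)}{\pi}\int_0^{1/2}\sin^4(\pi t)\,dt>0 .$$
The derivative of $\cos\sqrt{\beta/6}$ is negative there.
For large $n$, the implicit function theorem therefore solves $\Psi_n=0$ near
$(0,\frac32\pi^2,0)$ by even functions $\bar w_n(\eta)$ and
$\hat\beta_n(\eta)$, with $\hat\beta_n(0)\to\frac32\pi^2$ and
$\hat\beta_n''(0)>0$.

At $\eta=0$ the coupling $u$ vanishes and $\phi_1=\phi_2=\bar wt$.
Hence $\bar w_n(0)=0$, and the solution is $x_n$.
For $\eta\ne0$ the orbit differs from $x_n$, because $w(0)\ne w(-1)$.
Thus $x_n$ is not hyperbolic at $\hat\beta_n(0)$.
By theorem \ref{thm1} and \eqref{Thetaexp}, the only such parameter near
$\frac32\pi^2$ is $\beta_n$. We conclude $\hat\beta_n(0)=\beta_n$.

\emph{Step 3: Supercriticality.}
Fix a large $n$. For small $\eta\ne0$, step 2 yields a periodic orbit of the
return map, other than the fixed point and within distance $O(\eta)$ of it.
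This orbit lies on the center manifold. Along it we have
$\mu=\hat\beta_n(\eta)-\beta_n\ge c|\zeta|^2>0$, with $c$ independent of
$\eta$. If $\ell\ge0$, the factor \eqref{nf} would exceed $1$ at each point of
the orbit, which contradicts periodicity. Hence $\ell<0$.
By uniqueness, the bifurcating circle is also invariant under the first return
map. The solutions through it form an attracting torus, which contains the
periodic orbits of step 2.
\end{proof}

The last proof uses persistence of normally hyperbolic manifolds, in the
following form; see \cite[section 14]{Rue} and \cite{BLZ98,BLZ00}.
Let $\mathcal F$ be a smooth, not necessarily invertible, map in a Banach
space, with a compact connected smooth manifold $\mathcal T$ of fixed points.
At each point of $\mathcal T$, assume that the spectrum of $D\mathcal F$ meets
the unit circle only in the isolated eigenvalue $1$, whose spectral subspace
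is the tangent space of $\mathcal T$.
Then $\mathcal T$ has a neighborhood $\mathcal U$ with the following property.
Suppose $\mathcal F_n\to\mathcal F$ in $C^1(\mathcal U)$. For large $n$, the
complete orbits of $\mathcal F_n$ in $\mathcal U$ then form a $C^1$ manifold
$\mathcal T_n$, on which $\mathcal F_n$ is a diffeomorphism, and
$\mathcal T_n\to\mathcal T$ in $C^1$.
If $D\mathcal F$ has spectrum outside the unit circle, then $\mathcal T_n$ is
unstable. Otherwise each nearby point $y$ has an asymptotic phase
$\tilde y\in\mathcal T_n$, with
\begin{equation}\label{phase}
\|\mathcal F_n^j(y)-\mathcal F_n^j(\tilde y)\|
\le C\kappa^j\operatorname{dist}(y,\mathcal T_n),\qquad j\ge0,
\end{equation}
for some $\kappa<1$.
This also applies on the cylinder $\mathcal Y\cong S^1\times Y_0$, where
$Y_0=\{\phi(0)=0\}$. Indeed we may embed $\mathcal Y$ in
$\mathbb C\times Y_0$, and extend all maps by radial retraction.

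\begin{proof}[Proof of theorem \ref{thm4}]
We proceed in four steps. Throughout, $o(1)$ tends to zero for $n\to\infty$,
uniformly in all other variables, and $o(A)$ stands for $o(1)A$.

\emph{Step 1: The tori.}
For $p=(c,s)\in\mathbb R^2$ define
$$e(p):=\big(c+\phi_*(s+\cdot),\ \dot\phi_*(s+\cdot)\big)\in Y .$$
This embeds $\mathbb R^2/(2\pi\mathbb Z\times2\mathbb Z)$ as a torus
$\mathcal T\subset\mathcal Y$ of fixed points of $\Phi_\infty^2$.
The linearized time-one map takes $C^0\times C^0$ into $Y$, so its nonzero
spectrum is the same in both spaces.
Proposition \ref{avgstab} thus verifies the spectral assumption.
Proposition \ref{averaging} and \eqref{semi} give $S_n^2\to\Phi_\infty^2$ in
$C^1$. We obtain tori $\mathcal T_n=S_n^2\mathcal T_n$, with parametrizations
$e_n\to e$ in $C^1$.

The limit $\mathcal T$ is invariant under all $\mathcal R_c$ and
$\Phi_\infty^t$. For $2\le t\le4$ and large $n$, the set $S_n^t\mathcal T_n$
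therefore lies in $\mathcal U$, by \eqref{semi}. It consists of complete
orbits of $S_n^2$, and hence lies in $\mathcal T_n$.
It follows that \eqref{dde} induces a flow on $\mathcal T_n$.
Near $\mathcal T_n$, the time-one map of \eqref{dde} is Lipschitz from
$\mathcal X$ to $\mathcal Y$, and the inclusion of $\mathcal Y$ in
$\mathcal X$ is Lipschitz. Stability has the same meaning in both spaces, and
(i) is proved. The amplitudes follow from $\Omega=n\pi+O(1)$.

\emph{Step 2: The flow on the tori.}
Let $f^t$ be the lift of this flow to the coordinates $p\in\mathbb R^2$.
We claim
\begin{align}
f^t(p)&=p+(n\pi t,\,t)+o(1)\quad\text{in }C^1
\text{ with respect to }p,\text{ for }0\le t\le2,\label{flow}\\
\partial_tf^t(p)&=n\pi\big((1,0)+o(1)\big).\label{speed}
\end{align}
Indeed $\mathcal R_{n\pi t}\Phi_\infty^t\,e(p)=e(p+(n\pi t,t))$.
For $2\le t\le4$, proposition \ref{averaging} and $e_n\to e$ therefore provide
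a continuous family of lifts of the form \eqref{flow}. Composition with the
inverse of the lift at $t=2$ proves \eqref{flow}.
On $\mathcal T_n$, equation \eqref{full} bounds $\dot\phi$ and $\dot w$,
uniformly in $n$. One differentiation then bounds $\ddot\phi$.
By \eqref{semi}, the velocity of the flow in $Y$ is therefore
$n\pi\,\partial_ce+O(1)$. This proves \eqref{speed}.

Define the doubly periodic \emph{defect}
$$d(p)=(d_1,d_2):=f^2(p)-p-(2n\pi,2)=o(1).$$
Its zeros are solutions of period $2$. Since $f^t$ commutes with $f^2$ and with
lattice translations, \eqref{flow} implies
\begin{equation}\label{transport}
d(f^tp)=f^t\big(p+d(p)\big)-f^t(p)=d(p)+o(|d(p)|),\qquad0\le t\le2 .
\end{equation}

\emph{Step 3: A reduced action.}
We construct a doubly periodic $C^1$ function $\mathcal A(p)$ such that
\begin{equation}\label{grad}
\nabla\mathcal A=(B_1d_1,\,-B_2d_2)+o(|d|).
\end{equation}
Let $x(t)$, $t\ge-1$, be the solution with history $e_n(p)$, and put
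$$\mathcal A_0:=\int_0^2\big(\tfrac12\dot x^2-\tfrac a2x^2-\tfrac14x^4\big)dt
-b\int_0^1x(t)\,x(t+1)\,dt .$$
Let $\delta$ differentiate with respect to $p$, in the direction of a unit
vector $v=(v_1,v_2)$. Integration by parts and \eqref{dde} give
$$\delta\mathcal A_0=\big[\dot x\,\delta x\big]_0^2
+\beta\int_0^1(-1)^n\big(x(t+1)-x(t-1)\big)\,\delta x(t)\,dt .$$
In action-angle variables we have $\dot x\,dx=I\,d\theta+dZ$, with a function
$Z(\Omega,\theta)$ of period $2\pi$ in $\theta$. Write $I_t:=I(\Omega(t))$, and
define
$$\mathcal A:=\Big(\mathcal A_0-\big[Z\big]_0^2
-I_0\big(\phi(2)-\phi(0)\big)\Big)\Big/I'(n\pi).$$
Since $\delta\theta=\delta\phi$, we obtain the exact identity
\begin{equation}\label{dA}
\begin{aligned}
I'(n\pi)\,\delta\mathcal A={}&(I_2-I_0)\,\delta\phi(2)
-\big(\phi(2)-\phi(0)\big)\,\delta I_0\\
&+\beta\int_0^1(-1)^n\big(x(t+1)-x(t-1)\big)\,\delta x(t)\,dt .
\end{aligned}
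\end{equation}

To evaluate it, abbreviate $y_v(t):=v_1+v_2\dot\phi_*(s+t)$, and define $y_d$
in the same way. Because $\Phi_n^2e_n(p)=e_n(p+d)$, and by proposition
\ref{averaging},
\begin{align*}
(\phi,w)(t+2)-(\phi,w)(t)&=(y_d,\dot y_d)(t)+o(|d|),&&-1\le t\le0,\\
(\delta\phi,\delta w)(t)&=(y_v,\dot y_v)(t)+o(1),&&\phantom{-}0\le t\le2 .
\end{align*}
Recall $X_\theta=n\pi\xi'+O(1)$ and $X_\Omega=O(1)$.
With $\vartheta:=n\pi t+c+\phi_*(s+t)$ and $0\le t\le1$, it follows that
\begin{align*}
(-1)^n\big(x(t+1)-x(t-1)\big)
&=n\pi\big(\xi'(\vartheta-\psi_*(s+t))\,y_d(t-1)+o(|d|)\big),\\
\delta x(t)&=n\pi\big(\xi'(\vartheta)\,y_v(t)+o(1)\big).
\end{align*}
We insert this into \eqref{dA} and average over the fast angle $\vartheta$, by
\eqref{Gprime}. Using $y_v(2)=y_v(0)$, we arrive at
$$\delta\mathcal A=\dot y_d(0)\,y_v(0)-y_d(0)\,\dot y_v(0)
+\int_0^1q(s+t)\,y_d(t-1)\,y_v(t)\,dt+o(|d|).$$
Here $y_d(t-1)=d_1-d_2\dot\phi_*(s+t)$. The terms with $d_1v_2$ and $d_2v_1$
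cancel, because
$$\int_0^1q(s+t)\,\dot\phi_*(s+t)\,dt
=-\tfrac12\big[\ddot\phi_*\big]_s^{s+1}=\ddot\phi_*(s).$$
What remains is $B_1d_1v_1-B_2d_2v_2+o(|d|)$. This proves \eqref{grad}.

\emph{Step 4: Phase locking and stability.}
We integrate along the flow. By \eqref{speed}, \eqref{transport} and
\eqref{grad},
$$\mathcal A(p+d)-\mathcal A(p)
=\int_0^2\nabla\mathcal A(f^tp)\cdot\partial_tf^t(p)\,dt
=2n\pi\big(B_1d_1+o(|d|)\big).$$
The left side is $O(|d|)$, uniformly in $n$. Since $\beta\ne\beta^*$, we have
$B_1\ne0$. Therefore
\begin{equation}\label{d1}
d_1=o(|d_2|),\qquad\partial_s\mathcal A=-\big(B_2+o(1)\big)\,d_2 .
\end{equation}
But $\mathcal A(0,s)$ is periodic in $s$. Hence $d_2(0,\cdot)$ either vanishes
identically, or takes both signs.

By \eqref{speed}, the circle $c=0$ is a global section, and flow lines have
slope $ds/dc=o(1)$. Let the flow line from $(0,s)$ reach $c=2n\pi$ at the
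point $(2n\pi,\Pi(s)+2)$. Then $\Pi$ is an increasing homeomorphism of
$\mathbb R$, and $\Pi(s)-s$ is periodic. The points $(0,\Pi(s))$ and
$(d_1,s+d_2)$ lie on the same flow line. Thus \eqref{d1} gives
$$\Pi(s)-s=\big(1+o(1)\big)\,d_2(0,s).$$
So $\Pi$ has fixed points, and every orbit of $\Pi$ converges to one of them.
At fixed points $d=0$. The corresponding solution closes up at time $2$, with
winding numbers $(n,1)$ on the torus. Its minimal period is therefore $2$.
It has $2n$ zeros per period, because $\theta$ increases monotonically by
$2n\pi$. This proves (ii). It also shows that tori with different $n$ are
disjoint.

It remains to find a stable fixed point of $\Pi$; this is the one-dimensional
case of \cite{DH}. If $\Pi=\mathrm{id}$, any point will do.
Otherwise choose $s_1$ with $\Pi(s_1)>s_1$, and put
$s_0:=\inf\{s>s_1:\Pi(s)<s\}$. Then $s_0>s_1$ is a fixed point, and
$\Pi\ge\mathrm{id}$ on $[s_1,s_0]$. Moreover there are $s'>s_0$, arbitrarily
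close to $s_0$, with $\Pi(s')<s'$. The intervals $[s_0-\varepsilon,s']$ are
therefore arbitrarily small forward invariant neighborhoods of $s_0$.
Hence the periodic orbit through $(0,s_0)$ is orbitally stable within
$\mathcal T_n$. For $\beta<\beta^*$, estimate \eqref{phase} extends this
stability to the full phase space. This proves (iii), and the theorem.
\end{proof}

\section{Examples}\label{sec7}

In this section we restore the delay $T$, and specialize to the equation
$$\ddot x+x(t-T)+x^3=0$$
which is simulated in \cite{F,Sah}. Here $\beta=(-1)^{n+1}T^2$.

By theorem \ref{thm1}, each $x_n$ with even $n$ is unstable whenever it exists.
For odd $n$, the orbit $x_n$ is linearly stable precisely for
$T<T_n:=\sqrt{\beta_n(0)}$. In theorem \ref{thm2}(i), the value $a=0$ means
$m=5/7$. Hence
$$T_1=\sqrt{\tfrac{12}7}\,K\big(\tfrac57\big)\approx2.746,\qquad
T_1<T_3<T_5<\ldots\nearrow T_{\mathrm{crit}}:=\sqrt{\tfrac32}\,\pi\approx3.848 .$$
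All odd orbits are therefore linearly stable, simultaneously, if and only if
$T<T_1$. This covers the stable orbits of small index which were observed in
\cite{F} for $T=0.3$ and $T=0.6$. For growing $T$ the odd orbits lose stability
one by one, in the order of their index, and none of them regains it.
For $T_{\mathrm{crit}}<T<\sqrt{\beta^*}$ every $x_n$ is unstable, while theorem
\ref{thm4} provides infinitely many attracting tori.

The following two evaluations are approximations, given for illustration only.
First, with $G$ replaced by its leading Fourier mode, the condition $J=0$
becomes $2E=K$ at parameter $\sin^2(r/2)$. A first order correction in
$g_3/g_1\approx0.0061$ then gives $\beta^*\approx33.2$, or
$\sqrt{\beta^*}\approx5.76$.
Second, for $T=T_{\mathrm{crit}}+0.1$ the amplitude of $\psi_*$ is
$r\approx0.6$. Since $H$ scales like $\Omega^4$, the relative oscillation of the
energy on $\mathcal T_n$ is about $2r/n$. For $n=33$ this is $0.036$, in line
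with the range $\pm0.04$ reported in \cite[section 6]{F}.

We close with the limits of our results.
Theorem \ref{thm1} holds for all $n$, but theorems \ref{thm3} and \ref{thm4}
require large $n$. We have not shown that the local tori of theorem \ref{thm3}
continue to those of theorem \ref{thm4}. In particular, we do not decide whether
infinitely many stable periodic orbits coexist on the half-line
$|b|T^2=\frac32\pi^2$, $aT^2<\frac52\pi^2$.
Finally, we have not excluded continua of periodic orbits on $\mathcal T_n$.
This is why theorem \ref{thm4}(iii) asserts Lyapunov stability, rather than
asymptotic stability, of the individual orbits.

\end{document}
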